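\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{exa}{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\1}{\mathbf{1}}

\title{Necessary and Sufficient Conditions for the Asymptotic Normality of $L$-Statistics with Random Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $L$-statistics whose weights are a bounded measurable function of the ranks or values of finitely many variables, and we characterize the distributions under which all of them converge at rate $\sqrt n$. The condition consists of a second moment, absolute continuity, and square integrability of certain variation functions. Under it, every such statistic is asymptotically linear in mean square, and the nonparametric bootstrap estimates its distribution and variance consistently. The main tool is a finite-sample variance inequality that is sharp for every distribution, up to a factor depending only on the dimension.
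\end{abstract}

\section{Introduction}

The subject of this paper is the statistic
\[
 T_n=\int_0^1m(\mathbb Q_n)\,d\mathbb K_n=\frac1n\sum_{i=1}^nY_iw_{i,n},\qquad Y_i=m(X_i),
\]
where $\mathbb Q_n$ is the empirical quantile function of the $X_i$ and the slopes of $\mathbb K_n$ are bounded random weights $w_{i,n}$. Kaji \cite{k2019} introduced it to describe samples trimmed on variables other than $X_i$. His main result (Proposition 5.2) asserts asymptotic normality when $m$ is continuously differentiable, $X_i$ has a positive continuous density apart from finitely many atoms, $m(X_i)$ has a $(2+c)$th moment, and the weighted empirical distributions converge to smooth limits.

Some structure on the weights is indispensable: we show in the Appendix that those hypotheses alone do not give tightness. We keep the structure behind quantile trimming and let $w_{i,n}$ be a function $J$ of $d$ variables, each entering through its rank or its value. The function $J$ is only bounded and measurable.

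Let $U$ be the vector of population ranks of these variables, and put $\nu(B)=\E[Y\1\{U\in B\}]$. Theorem \ref{thm:main} shows that $T_n$ has a $\sqrt n$-limit law for every such weight \emph{if and only if} $\E Y^2<\infty$, the law of $U$ on $\{Y\ne0\}$ is absolutely continuous, and $\nu$ has a weakly differentiable density with
\begin{equation}\label{eq:intro}
 \int_0^1\biggl(\int_{u_l\text{ between }t\text{ and }1/2}|\partial_l\nu|\,du\biggr)^2dt<\infty,\qquad l=1,\dots,d.
\end{equation}
The limit is then normal and the bootstrap is consistent. The equivalence has no standing assumption on $m$, on the marginal distributions, or on the copula.

For deterministic weights, Mason and Shorack \cite{ms1992} give exact conditions for a fixed regular score function. The $L_1$ theorem of Beare and Kaji \cite{bk1} covers all bounded deterministic weights if the quantile function $Q$ is locally absolutely continuous and $\int\sqrt{u(1-u)}\,dQ<\infty$. Their paper \cite{bk2} reaches finite variance for indicators of intervals. In this classical setting, our condition says that $Q$ is locally absolutely continuous and square integrable, and the statistic is centered at its mean. For one ranking variable different from $X$, see Yang \cite{y1981} and Gribkova and Zitikis \cite{gz2017}; the latter require piecewise H\"older weights. With several ranking variables and $Y=1$, $T_n$ is a multivariate rank statistic. Arbitrary scores are allowed under independence \cite{h1951}, whereas the results for dependent variables in \cite{r1974,rwz2017} require piecewise smoothness or bounded Hardy--Krause variation.

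We borrow the overall plan from H\'ajek \cite{h1968}: prove a variance inequality, then approximate. He approximates the score function, while we approximate $\nu$. Writing $\F$ for the vector of marginal empirical distribution functions, we split
\[
 T_n\approx\int yJ(\F(u))\,d(\mathbb P_n-P)+\int J(\F(u))\,d\nu(u)
\]
into a sampling term and a drift term. One observation shifts the ranks of many others, so for a rough $J$ it can change all their weights, and a direct Efron--Stein bound is too weak. We instead freeze all coordinates but one, after which the other ranks depend on only finitely many counts. Reaching the exact tail condition \eqref{eq:intro} also takes a cancellation estimate for two coordinates that holds under every copula.

\begin{exa}[Outlier Robustness Analysis]
In the regression example of \cite{k2019}, $Y=xy$ and the sample is trimmed on the ranks of $(x,y)$. Let $(x,y)$ be nondegenerate normal. For $l=1$, the inner integral in \eqref{eq:intro} is the integral of $\int|\partial_x\{xyf(y\mid x)\}|\,dy$ between the median and the $t$-quantile of $x$. It grows polynomially in that quantile, and likewise for $l=2$ and for $Y=x^2$. Hence the full-sample and trimmed least squares estimators are jointly asymptotically normal, and can be bootstrapped, whenever the retained ranks form a Borel set of positive measure.
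\end{exa}

Section \ref{sec:setup} fixes notation. Section \ref{sec:int} bounds integrals against marginal processes, and Section \ref{sec:terms} applies the bounds to the two terms above. Section \ref{sec:L} gives the main theorems and Section \ref{sec:boot} treats the bootstrap. Proofs are in Section \ref{sec:proofs}, and two counterexamples are in the Appendix.

\section{The Setup}\label{sec:setup}

Let $(Y_i,Z_i)$ be i.i.d.\ in $\mathbb R\times\mathbb R^d$. Put $U_{il}=F_l(Z_{il}-)+V_{il}\{F_l(Z_{il})-F_l(Z_{il}-)\}$, where $F_l$ is the distribution function of $Z_{il}$ and the $V_{il}$ are independent uniform variables. Then $U_{il}$ is uniform on $(0,1)$, and its rank $R_{il}$ is that of $Z_{il}$ with ties broken at random. Let $P$ be the law of $(Y,U)$.

A \emph{weight rule} is a pair $(J,S)$, where $J:[0,1]^d\to\mathbb R$ is bounded and Borel and $S\subset\{1,\dots,d\}$ is the set of ranked coordinates. Obtain $J_n$ by averaging $J$ over the cells $[\frac{r-1}n,\frac rn)$ in each ranked coordinate, and define
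\[
 T_n=\frac1n\sum_{i=1}^nY_iJ_n(\hat U_i),\qquad
 \hat U_{il}=\begin{cases}(R_{il}-1)/n&l\in S,\\ U_{il}&l\notin S.\end{cases}
\]
The sufficiency proofs apply equally to any uniformly bounded $J_n$ that are constant on these cells and converge to $J$ in measure. This covers the usual conventions for trimming at order statistics.

\begin{defn}
Suppose that $\E Y^2<\infty$ and that the distributional derivatives $\partial_l\nu$ of $\nu(B)=\E[Y\1\{U\in B\}]$ are Radon measures on $(0,1)^d$. Set
\[
 H_l(t)=|\partial_l\nu|\bigl\{u:t\wedge\tfrac12\le u_l\le t\vee\tfrac12\bigr\},\qquad
 \NN^2=\E Y^2+\sum_{l=1}^d\int_0^1H_l^2\,dt.
\]
Otherwise set $\NN=\infty$. Call $P$ \emph{regular} if $\NN<\infty$ and
\begin{enumerate}[(a)]
\item $P(Y\ne0,\,U\in B)=0$ for every Lebesgue null Borel set $B$;
\item every $\partial_l\nu$ is absolutely continuous.
\end{enumerate}
\end{defn}

A distribution whose first derivatives are measures is a function of locally bounded variation. Thus $\nu$ has a density whenever $\NN<\infty$. We denote a measure and its density by the same symbol. Norms in $L_q$ are written $\|\cdot\|_q$, and constants $C$ depend only on $d$ and $q$ unless stated otherwise.

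The argument has four parts:
\begin{enumerate}[i.]
\item Bound single and double integrals against the marginals of a Poisson sample.
\item Bound and linearize the sampling and drift terms for smooth $\nu$.
\item Pass to general $\nu$ and fixed sample size, and prove the converse.
\item Repeat the sufficiency argument with multiplicities to obtain the bootstrap.
\end{enumerate}

\section{Integrals against Marginal Processes}\label{sec:int}

Let $\eta$ be a Poisson process of points $z=(y,u)$ with intensity $nP$. Put $N_l(t)=\eta\{u_l\le t\}$ and $M_l(t)=N_l(t)-nt$. Each $N_l$ has rate $n$, but their dependence is arbitrary. The first lemma allows an integrand to know finitely many counts in advance.

\begin{lem}\label{lem:one}
Fix $l$ and at most $3^{d+1}$ disjoint Borel sets $B_\sigma$. Let $N^\sigma(t)=\eta(B_\sigma\cap\{u_l\le t\})$ and $M=\sum_\sigma(N^\sigma-\E N^\sigma)$. Consider the filtration generated by the $N^\sigma$ up to time $t$, the totals $N^\sigma(1)$, and any variables independent of these processes. Let $\phi$ be predictable with $|\phi|\le1$.
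\begin{enumerate}[(i)]
\item $\|\int_E\phi\,dM\|_q\le C\{(n|E|)^{1/2}+(n|E|)^{1/q}\}$ for $q\ge2$ and Borel $E\subset[0,1]$.
\item $\|\int f\phi\,dM\|_2\le C(n\|f\|_1\|f\|_\infty)^{1/2}$ for nonrandom $f$.
\item If the $B_\sigma$ are fixed and $\phi=\phi_n$ satisfies $\E\int|\phi_n|dt\to0$, then $\|\int\phi_n\,dM\|_2=o(\sqrt n)$.
\end{enumerate}
\end{lem}

For a double integral, cancellation in one variable gives the exponent $3/2$. We need a strictly smaller one.

\begin{lem}\label{lem:two}
Let $l\ne k$ and let $I,I'\subset[0,1]$ be intervals of length $s\ge1/n$. Let $a(r,r')$ be an array, bounded by $1$, that is determined by the counts of $\eta$ in a partition with at most $3^d$ sets. Then
\[
 \biggl\|\int_I\int_{I'}a\bigl(N_l(t-),N_k(t'-)\bigr)\,dM_k(t')\,dM_l(t)\biggr\|_4\le C(ns)^{4/3}.
\]
\end{lem}

\section{Convergence of the Sampling and Drift Terms}\label{sec:terms}

Fix a rule with $|J|,|J_n|\le1$, and extend $J_n$ by zero when a ranked coordinate is at least $1$. Put $\F_l=N_l/n$ for $l\in S$, $\F_l(t)=t$ for $l\notin S$, and $\F(x)=(\F_l(x_l-))_{l\le d}$. Write $D_z$ for the change caused by adding a point $z$ to $\eta$, and
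\[
 \delta(v)=\sum_{z\in\eta}v(z,\eta\setminus z)-n\int v(z,\eta)\,dP(z).
\]
We use two standard facts about Poisson processes:
\begin{gather}
 \E\delta(v)=0,\qquad \E\delta(v)^2=n\E\int v^2dP+n^2\E\iint D_{z'}v(z)\,D_zv(z')\,dP(z)dP(z'),\label{eq:iso}\\
 \Var W\le n\E\int(D_zW)^2dP(z).\label{eq:poin}
\end{gather}
The first holds when $|v|$ is bounded by a function in $L_2(P)$; expand the square and apply the Mecke equation \cite[Chapter 4]{lp2018}. The second is the Poincar\'e inequality for square integrable $W=W(\eta)$ \cite[Chapter 18]{lp2018}.

When $\nu$ has a density, the Poisson version of $nT_n$ is
\begin{equation}\label{eq:split}
 \Sigma_n=\delta(v_n)+n\Theta_n(\nu),\qquad v_n(z)=yJ_n(\F(u)),\qquad \Theta_n(\nu)=\int J_n(\F(x))\nu(x)\,dx.
\end{equation}
For $v=v_n$, the last term of \eqref{eq:iso} is $B_n(\nu,\nu)$, where
\[
 B_n(\nu,\nu')=n^2\E\iint D_{x'}J_n(\F(x))\,D_xJ_n(\F(x'))\,\nu(x)\nu'(x')\,dx\,dx'.
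\]
Both $\Theta_n$ and $B_n$ make sense for arbitrary integrable functions, which need not be related to $P$. In the next three propositions $\nu,\nu'\in C_c^\infty((0,1)^d)$, and we use the norm
\[
 \|\nu\|_\HH=\|H\|_2,\qquad H(t)=\sum_{l=1}^d|\partial_l\nu|\{x_l>t\}.
\]
Note that $H$ is nonincreasing and $\int|\nu|\,dx_{-l}\le H(x_l)$.

\begin{prop}[Sampling term]\label{prop:samp}
We have $|B_n(\nu,\nu')|\le Cn\|\nu\|_\HH\|\nu'\|_\HH$ and $B_n(\nu,\nu')=o(n)$.
\end{prop}

\begin{prop}[Variance of the drift]\label{prop:var}
We have $n\Var\Theta_n(\nu)\le C\|\nu\|_\HH^2$.
\end{prop}

\begin{prop}[Linearization of the drift]\label{prop:lin}
Let $\theta_n=\int J_n\nu\,dx$ and
\[
 \phi_l(t)=-\int(J\nu)(t,x_{-l})\,dx_{-l}-\int_{x_l>t}J\,\partial_l\nu\,dx.
\]
Then
\begin{gather}
 \Bigl\|n\{\Theta_n(\nu)-\theta_n\}-\sum_{l\in S}\int\phi_l\,dM_l\Bigr\|_2=o(\sqrt n),\label{eq:lin}\\
 \sqrt n\,\|\Theta_n(\nu)-\theta_n\|_2\le C\sum_{l\in S}\int\sqrt{x_l}\,|\partial_l\nu|\,dx.\label{eq:bias}
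\end{gather}
\end{prop}

\section{Convergence of $L$-Statistics}\label{sec:L}

We return to samples of size $n$. The first theorem identifies the worst-case variance.

\begin{thm}[Variance inequality]\label{thm:var}
For every $P$,
\[
 C^{-1}\NN^2\le\sup_{n,\ S,\ |J|\le1}n\Var T_n\le C\NN^2.
\]
Moreover, $\NN<\infty$ if and only if, for every weight rule, $\sqrt n(T_n-c_n)$ is tight for some constants $c_n$.
\end{thm}

Our main result says that absolute continuity is exactly what separates tightness from convergence.

\begin{thm}[$L$-statistics]\label{thm:main}
For every $P$, the following are equivalent.
\begin{enumerate}[(i)]
\item For every weight rule, $\sqrt n(T_n-c_n)$ converges in distribution for some constants $c_n$.
\item $P$ is regular.
\item For every weight rule, $T_n\in L_2$ and there is $\psi\in L_2(P)$ such that
\[
 \E\biggl[\sqrt n(T_n-\E T_n)-\frac1{\sqrt n}\sum_{i=1}^n\{\psi(Y_i,U_i)-P\psi\}\biggr]^2\to0.
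\]
\end{enumerate}
In that case one may take
\begin{equation}\label{eq:psi}
 \psi(y,u)=yJ(u)+\sum_{l\in S}\biggl\{\int_{1/2}^{u_l}\!\int J\,\partial_l\nu\,dx_{-l}\,dx_l-\E[YJ(U)\mid U_l=u_l]\biggr\}.
\end{equation}
It suffices to require (i) for $S=\{1,\dots,d\}$ if there is $c>0$ such that
\begin{equation}\label{eq:nondeg}
 \Var\sum_lf_l(U_l)\ge c\sum_l\Var f_l(U_l)\qquad\text{for all }f_l\in L_2(0,1).
\end{equation}
\end{thm}

By (iii), finitely many statistics with regular laws, possibly with different outcomes and rules, are jointly asymptotically normal with covariances $\Cov(\psi_j,\psi_k)$.\footnote{This differs from the covariance formula printed in \cite[Proposition 5.2]{k2019}, which vanishes when all weights equal one.}

\begin{rem}
Condition \eqref{eq:nondeg} holds if $d=1$, or if the law of $U$ dominates a positive multiple of Lebesgue measure. It cannot simply be deleted from the last assertion. If $d=2$, $U_1=U_2$ and $Y=1$, all statistics with $S=\{1,2\}$ are nonrandom, yet $P$ is not regular.
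\end{rem}

As in the work of H\'ajek \cite{h1968} and Hoeffding \cite{h1973} on linear rank statistics, a slightly stronger tail condition permits centering at the population value.

\begin{prop}[Centering]\label{prop:center}
If $P$ is regular and
\begin{equation}\label{eq:21}
 \sum_l\int\sqrt{u_l(1-u_l)}\,|\partial_l\nu|\,du<\infty,
\end{equation}
then $\E T_n=\int J_n\,d\nu+o(n^{-1/2})$. For the cell averages $J_n$, this equals $\E[YJ(U)]+o(n^{-1/2})$.
\end{prop}

Condition \eqref{eq:21} holds if every $H_l$ is in $L_{2+c}$ for some $c>0$. The Appendix shows that regularity alone does not justify this centering.

\begin{rem}
Theorem \ref{thm:main} concerns the whole class of bounded rules, and a particular rule may need less. For example, if $J$ has compact support in $(0,1)^d$, we may multiply $Y$ by a smooth cutoff $\chi(U)$ without changing $T_n$, with probability tending to one. Only local conditions then remain. We do not characterize convergence for a single rule, and we do not treat weights built from fitted residuals.
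\end{rem}

\section{Convergence of Bootstrap Statistics}\label{sec:boot}

Draw $n$ times with replacement from the pairs $(Y_i,U_i)$, and let $\kappa_i$ be the number of copies of observation $i$. These copies occupy $\kappa_i$ consecutive ranks in each ranked coordinate. Let $w_i^*$ be the average of $J_n$ over the product of these sets of ranks, and put $T_n^*=n^{-1}\sum_i\kappa_iY_iw_i^*$. A star on $\E$ or $\Var$ denotes conditioning on the sample.

\begin{thm}[Nonparametric bootstrap]\label{thm:boot}
Let $P$ be regular. For every weight rule, the conditional law of $\sqrt n(T_n^*-\E^*T_n^*)$ converges weakly in probability to $N(0,\Var\psi)$, and $n\Var^*T_n^*\to\Var\psi$ in probability. Both statements hold jointly for finitely many statistics. Under \eqref{eq:21}, $\E^*T_n^*$ may be replaced by $T_n$.
\end{thm}

\section{Proofs}\label{sec:proofs}

\subsection{Integrals against Marginal Processes}

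\begin{proof}[Proof of Lemma \ref{lem:one}]
Since $U_l$ is uniform, $N^\sigma$ has an intensity $np_\sigma(t)$ with $\sum_\sigma p_\sigma\le1$. Put $\bar p_\sigma(t)=\int_t^1p_\sigma$. Given the totals, the points of each $N^\sigma$ are i.i.d.\ with hazard rate $p_\sigma/\bar p_\sigma$, independently across $\sigma$. The usual martingale of an empirical distribution function therefore gives $dM=d\tilde M+\gamma\,dt$, where $\tilde M$ is a martingale with quadratic variation $N=\sum_\sigma N^\sigma$ and, with $0/0=0$,
\[
 \gamma(t)=\sum_\sigma\frac{p_\sigma(t)}{\bar p_\sigma(t)}\{N^\sigma[t,1]-n\bar p_\sigma(t)\}.
\]
The Burkholder--Davis--Gundy inequality bounds $\|\int_E\phi\,d\tilde M\|_q$ by $C\|N(E)\|_{q/2}^{1/2}$, which is of the order claimed in (i). A centered Poisson variable with variance $\mu$ has $L_q$ norm at most $C(\mu^{1/2}+\mu^{1/q})$, so
\begin{equation}\label{eq:gamma}
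 \|\gamma(t)\|_q\le C\sum_\sigma p_\sigma\bigl(n^{1/2}\bar p_\sigma^{-1/2}+n^{1/q}\bar p_\sigma^{1/q-1}\bigr).
\end{equation}
As $\bar p_\sigma(t)\ge\int_{E\cap[t,1]}p_\sigma$, we have $\int_Ep_\sigma\bar p_\sigma^{\alpha-1}\le|E|^\alpha/\alpha$ for $0<\alpha\le1$. Minkowski's inequality completes (i).

Apply (i) to the sets $\{|f|>y\}$ and integrate over $0<y<\|f\|_\infty$. The Cauchy--Schwarz inequality then gives (ii).

In (iii), the martingale part has second moment at most $\E\int\phi_n^2(n+|\gamma|)dt=o(n)$. The other part has norm at most $\int\|\phi_n(t)\|_4\|\gamma(t)\|_4dt$. This is $o(\sqrt n)$ by \eqref{eq:gamma} and dominated convergence.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:two}]
Put $\mu=ns$ and $t_0=\inf I$. Refine the partition so that its counts also determine $N_l(t_0)$ and $N_l(I)$. Cut $I'$ into $\lceil\sqrt\mu\,\rceil$ equal intervals. Let $I''$ be one of them, so that $n|I''|\le\sqrt\mu$, and set
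\[
 A(r)=\int_{I''}a(r,N_k(t'-))\,dM_k(t'),\qquad A^*=\sup_{i\ge0}\frac{|A(N_l(t_0)+i)|}{1+i/\mu}.
\]
Lemma \ref{lem:one}(i) gives $\|A(N_l(t_0)+i)\|_{12}\le C\mu^{1/4}$. Hence
\[
 \E(A^*)^{12}\le C\mu^3\sum_{i\ge0}(1+i/\mu)^{-12}\le C\mu^4.
\]
For $t\in I$, write $A(N_l(t-))=A^*\{1+N_l(I)/\mu\}\phi(t)$, where $|\phi|\le1$.

The whole sequence $A$ is determined by the counts and by the points in the strip $\mathcal D=\{u_k\in I''\}$. Split $M_l$ into the contributions of $\mathcal D$ and of its complement. The first has total variation $\eta(\mathcal D)+nP(\mathcal D)$, whose $L_{12}$ norm is at most $C\sqrt\mu$. Lemma \ref{lem:one}(i) applies to the second, with $\mathcal D$ removed from each set of the partition and $\eta|_{\mathcal D}$ as an independent variable. Thus $\|\int_I\phi\,dM_l\|_{12}\le C\sqrt\mu$.

Since $\|1+N_l(I)/\mu\|_{12}\le C$, H\"older's inequality gives $\|\int_IA(N_l(t-))dM_l\|_4\le C\mu^{5/6}$. Summing over the intervals $I''$ proves the lemma.
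\end{proof}

\subsection{Convergence of the Sampling and Drift Terms}

For $S'\subset S$, let $\F^{S'}(x)$ apply $\F_l(\cdot-)$ only to the coordinates in $S'$. For every fixed vector $e$ of nonnegative integers supported on $S$,
\begin{equation}\label{eq:cons}
 \E\int|J_n(\F^{S'}(x)+e/n)-J(x)|\,dx\to0.
\end{equation}
For the cell averages of a continuous, compactly supported $J$, this is the law of large numbers. The time that $N_l$ spends at a given level is dominated by an exponential variable with mean $1/n$. By H\"older's inequality, therefore, $\E\int g(\F^{S'}(x))dx\le C\int g$ for every $g\ge0$ that is constant on cells in the ranked coordinates. Approximation in $L_1$ now gives \eqref{eq:cons} in general.

Below, $I_j=(2^{-j},2^{1-j}]$ for $j\ge1$.

\begin{proof}[Proof of Proposition \ref{prop:samp}]
Let $\Delta_l$ be the forward difference with step $1/n$ in coordinate $l$. Split the domain according to the signs of $x_l-x'_l$, $l\in S$. On each piece, $D_{x'}J_n(\F(x))$ is a sum of terms $\Delta_lJ_n(\F(x)+e/n)$ over the $l$ with $x'_l<x_l$. Similarly, $D_xJ_n(\F(x'))$ is a sum of terms $\Delta_kJ_n(\F(x')+e'/n)$ over the $k$ with $x_k<x'_k$.

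Consider one product of such terms. Necessarily $l\ne k$. So, for fixed $x_{-l}$ and $x'_{-k}$, the integral over $x_l>x'_l$ and $x'_k>x_k$ factors into two integrals of the form
\begin{equation}\label{eq:factor}
 n\int_I\nu\,\Delta_lJ_n(\F(x)+e/n)\,dx_l=\int_I\nu\,\Delta_lJ_n\,dN_l-\int_I\nu\,\Delta_lJ_n\,dM_l,
\end{equation}
where $I$ is an interval. The other coordinates of $\F(x)$ are determined by the counts in the orthants at $x_{-l}$, so Lemma \ref{lem:one} applies to the last integral.

For $I\subset I_j$, put $h=\int_{2^{-j}}^1|\partial_l\nu|dx_l$ and $\mu=\int_{I_j}|\nu|dx_l$. The $dN_l$ integral is at most $3h$ in absolute value, by summation by parts. The $dM_l$ integral has $L_2$ norm at most $C\sqrt{nh\mu}$. The left side of \eqref{eq:factor} is also at most $2n\mu$ in absolute value. Since $h\wedge n\mu\le\sqrt{nh\mu}$, its norm is at most $C\sqrt{nh\mu}$.

Let $\beta_j=2^{j/2}\int_0^{2^{-j}}H$, and define $\beta'_j$ from $\nu'$ in the same way. Since $\beta_j\le\sum_{i>j}2^{(j-i)/2}\|H\1_{I_i}\|_2$, we have $\sum\beta_j^2\le C\|\nu\|_\HH^2$. The ranges $x_l\in I_j$ and $x'_k\in I_i$ contribute only if $x_k<2^{1-i}$ and $x'_l<2^{1-j}$. By the Cauchy--Schwarz inequality,
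\[
 \biggl(\int_{x_k<2^{1-i}}\sqrt{h\mu}\,dx_{-l}\biggr)^2\le H(2^{-j})\int_0^{2^{1-i\vee j}}H\le2\cdot2^{(j-i\vee j)/2}\beta_j\beta_{i\vee j}.
\]
The second factor obeys the symmetric bound. Therefore
\[
 |B_n(\nu,\nu')|\le Cn\sum_{i,j}2^{-|i-j|/4}\bigl(\beta_j\beta_{i\vee j}\beta'_i\beta'_{i\vee j}\bigr)^{1/2}\le Cn\|\nu\|_\HH\|\nu'\|_\HH.
\]

For the second claim, the norm of \eqref{eq:factor} is $O(\sqrt n)$ uniformly in $I$ and $x_{-l}$. By \eqref{eq:cons}, every subsequence has a further subsequence along which $\E\int|\Delta_lJ_n(\F(x)+e/n)|dx_l\to0$ for almost every $x_{-l}$. For such $x_{-l}$ and every $I$, the norm is $o(\sqrt n)$ by Lemma \ref{lem:one}(iii). Dominated convergence finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:var}]
Normalize $\|H\|_2=1$, and choose $\varepsilon=2^{-p}$ with $1\le n\varepsilon<2$. In this proof, cells are dyadic intervals of length $\varepsilon$. Let $\bar\nu$ be the average of $\nu$ over cells in the ranked coordinates, extended by zero beyond $1$, and let $\bar H$ be the cell average of $H$. Treating the first cell of each coordinate separately, we get
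\begin{equation}\label{eq:avg}
 \|\nu-\bar\nu\|_1\le C\int_0^\varepsilon H+C\varepsilon H(\varepsilon)\le C\int_0^\varepsilon H\le Cn^{-1/2}.
\end{equation}
So it suffices to consider $\Theta_n(\bar\nu)$.

For $l\in S$, let $h_l(x)$ be the variation of $\bar\nu(\cdot,x_{-l})$ on $[x_l,\infty)$. Each jump of $\bar\nu$ is an average of increments of $\nu$ over distance $\varepsilon$. Hence, off the cell boundaries,
\[
 |\bar\nu|\le h_l,\qquad\int h_l\,dx_{-l}\le\bar H(x_l),\qquad\|\bar H\|_2\le1,\qquad\bar H\le\sqrt n.
\]
We use two further facts.

\emph{Moments.} If $f\ge0$ is constant on cells in the ranked coordinates, then $\|\int f\prod_kd\F_k\|_q\le C\int f\prod_kdx_k$, for a product over any set of coordinates. This follows from Minkowski's and H\"older's inequalities, because every cell count has bounded moments. It remains true after two points are added to $\eta$.

\emph{Insertion.} Adding a point at $t$ to $N_l$ alone changes $\int J_n(\F(x))\bar\nu(x)\,d\F_l(x_l)$ by at most $h_l(t,x_{-l})/n$. Indeed, this integral is $n^{-1}\sum_ra_r\bar\nu(t_r,x_{-l})$, where $t_1\le t_2\le\cdots$ are the points of $N_l$ followed by $\infty$, and the coefficients $|a_r|\le1$ do not depend on these points. The insertion moves the $t_r$ across nonoverlapping subintervals of $[t,\infty]$.

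Substituting $dx_l=d\F_l-dM_l/n$ for each $l\in S$ gives
\[
 \Theta_n(\bar\nu)=\sum_{L\subset S}(-n)^{-|L|}W_L,\qquad W_L=\int J_n(\F(x))\bar\nu(x)\prod_{l\in L}dM_l\prod_{k\notin L}d\F_k.
\]

\emph{Case $L=\emptyset$.} Inserting the coordinates of $z$ one at a time, we find $\|D_zW_\emptyset\|_2\le Cn^{-1}\sum_l\bar H(u_l)$. By \eqref{eq:poin}, $\Var W_\emptyset\le C/n$.

\emph{Case $L=\{l\}$.} Write $W_L=\int\Phi(t,\F_l(t-))\,dM_l(t)$, where
\[
 \Phi(t,s)=\int J_n(s,\F_{-l}(x))\,\bar\nu(t,x_{-l})\prod_{k\ne l}d\F_k(x_k).
\]
Let $\Phi^z$ be this function after $z$ is added, and put
\[
 g(t,z)=\sum_{k\in S\setminus\{l\}}\int h_k(x)\big|_{x_l=t,\,x_k=u_k}\,dx_{-l,-k}.
\]
Then $\int g(t,z)dt\le\sum_k\bar H(u_k)$. Since $h_k$ is nonincreasing in $x_k$, also $\int\sup_zg(t,z)dt\le d\sqrt n$. The two facts give
\[
 \bigl\|\sup_s|\Phi(t,s)|\bigr\|_2+\bigl\|\sup_s|\Phi^z(t,s)|\bigr\|_2\le C\bar H(t),\qquad
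 \bigl\|\sup_s|\Phi^z-\Phi|(t,s)\bigr\|_2\le\frac Cn\,g(t,z),
\]
and these bounds persist if one other point has already been added. With $v(z)=\Phi^z(u_l,\F_l(u_l-))$,
\[
 W_L=\delta(v)+n\int(\Phi^z-\Phi)(u_l,\F_l(u_l-))\,dP(z).
\]
The second term has norm at most $C\sqrt n$, and $n\E\int v^2dP\le Cn$. If $u_l<u'_l$, adding $z'$ leaves $\F_l(u_l-)$ unchanged. Thus $\|D_{z'}v(z)\|_2\le Cg(u_l,z')/n$, while $\|D_zv(z')\|_2\le C\bar H(u'_l)$. By symmetry, the last term of \eqref{eq:iso} is at most
\[
 Cn\iint g(u_l,z')\bar H(u'_l)\,dP(z)dP(z')\le Cn\sum_k\E[\bar H(U_k)\bar H(U_l)]\le Cn.
\]
Hence $\|W_L\|_2/n\le Cn^{-1/2}$.

\emph{Case $|L|\ge2$.} Choose distinct $l,k\in L$, and expand every other factor $dM/n$ back into $d\F-dx$. It remains to bound terms $\Xi(\bar\nu)$, where
\[
 \Xi(f)=n^{-2}\int J_n(\F(x))f(x)\,dM_l\,dM_k\,d\rho
\]
and $\rho$ is a product of measures $d\F$ and $dx$ in the remaining coordinates. Suppose that $f$ is constant on dyadic squares of side $s\ge\varepsilon$ in $(x_l,x_k)$, and on cells in the other ranked coordinates. We claim that
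\begin{equation}\label{eq:xi}
 \|\Xi(f)\|_2\le C(ns)^{-2/3}\|f\|_1.
\end{equation}
Fix a square, a cell for each random factor of $\rho$, and a value for each Lebesgue factor. Integrating $J_n$ over those cells produces an array indexed by the $l$th and $k$th ranks. It depends only on the counts below, inside and above the fixed cells and values. It is bounded by the product of the $\F$-masses of the cells, whose $L_4$ norm is at most $C$ times their volume. Divide the array by this bound, and apply Lemma \ref{lem:two} and H\"older's inequality. Summing and integrating over the fixed objects proves \eqref{eq:xi}.

Let $\Pi_i$ average over dyadic squares of side $2^{-i}$ in $(x_l,x_k)$. For $j\le p$, the set $\Lambda_j=\{x_l\wedge x_k\in I_j\}$ is a union of such squares of side $2^{-j}$. On it, write $\bar\nu=\Pi_j\bar\nu+\sum_{i=j}^{p-1}(\Pi_{i+1}-\Pi_i)\bar\nu$. Averaging contracts $L_1$. Together with the $L_1$ Poincar\'e inequality on squares, this gives
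\[
 \|\1_{\Lambda_j}\Pi_j\bar\nu\|_1\le C2^{-j}H(2^{-j}),\qquad
 \|\1_{\Lambda_j}(\Pi_{i+1}-\Pi_i)\bar\nu\|_1\le C2^{-i}H(2^{-j}).
\]
The $L_1$ norm of $\bar\nu$ on $\{x_l\wedge x_k\le\varepsilon\}$ is at most $2\int_0^\varepsilon H$. Since $H(2^{-j})\le2^{j/2}$, \eqref{eq:xi} yields
\[
 \|\Xi(\bar\nu)\|_2\le Cn^{-1/2}+Cn^{-2/3}\sum_{j\le p}2^{j/2}\sum_{i\ge j}2^{-i/3}
 \le Cn^{-1/2}+Cn^{-2/3}2^{p/6}\le Cn^{-1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lin}]
Replace $x_l$ by $\F_l(x_l-)$ one ranked coordinate at a time. At step $l$, fix $x_{-l}$ and put $f(t)=\nu(t,x_{-l})$, $j(t)=J_n(\F_{<l}(x),t,x_{>l})$ and $K(t)=\int_0^tj$. The function $j$ is determined by orthant counts. At each point of $N_l$, the process $K(\F_l(t))$ jumps by $j(\F_l(t-))/n$. Integration by parts gives
\begin{equation}\label{eq:exact}
 n\int f\{j(\F_l(t-))-j(t)\}dt=-\int f\,j(\F_l(t-))\,dM_l-n\int f'\{K(\F_l(t))-K(t)\}dt.
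\end{equation}
The first term on the right equals $\int f'(s)\int_0^sj(\F_l(t-))\,dM_l(t)\,ds$. Also, $n|K(\F_l(t))-K(t)|\le|M_l(t)|$. Both terms thus have norm at most $C\int|f'(s)|\sqrt{ns}\,ds$. Integration over $x_{-l}$ proves \eqref{eq:bias}.

For \eqref{eq:lin}, replace $j(\F_l(t-))$ by $J(x)$ in the first term, where $x_l=t$. After integration over $x_{-l}$, the error has norm $o(\sqrt n)$. This follows from \eqref{eq:cons}, Lemma \ref{lem:one}(iii), and the subsequence argument used for Proposition \ref{prop:samp}. For the second term, write
\[
 n\{K(\F_l(t))-K(t)\}=J(x)M_l(t)+\sqrt n\,\zeta_n(x),\qquad \zeta_n(x)=\sqrt n\int_t^{\F_l(t)}\{j(s)-J(x)\}ds.
\]
On $\{|M_l(t)|\le a\sqrt n\}$ we have $|\zeta_n(x)|\le\sqrt n\int_{|s|\le a/\sqrt n}|j(t+s)-J(x)|ds$. For fixed $a$, the mean of this bound, integrated over the support of $\nu$, tends to zero by \eqref{eq:cons} and continuity of translation in $L_1$. Since $|\zeta_n|\le2|M_l|/\sqrt n$ is bounded in $L_4$, it follows that $\int|\partial_l\nu|\,\|\zeta_n(x)\|_2\,dx\to0$. Fubini's theorem turns the two leading terms into $\int\phi_l\,dM_l$.
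\end{proof}

\subsection{Convergence of $L$-Statistics}\label{sec:proofL}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:var}, of (ii)$\Rightarrow$(iii), and of Proposition \ref{prop:center}]
Assume $\NN<\infty$ and $|J|\le1$.

\emph{Localization.} Take a finite smooth partition of unity on $[0,1]^d$, depending only on $d$, whose members are supported in boxes with sides at most $1/(2d)$. Since $T_n$ and $\psi$ are linear in $Y$, we may replace $Y$ by $Y\chi(U)$ for one member $\chi$, supported in $\prod_l[a_l,b_l]$.

With probability at least $1/2$, $U_l\notin[a_l,b_l]$ for all $l$. After reflecting some coordinates, which preserves \eqref{eq:psi}, we may therefore assume that
\[
 P(\mathcal O)\ge2^{-d-1},\qquad\mathcal O=\{u_l>b_l\text{ for all }l\}.
\]
In particular $b_l\le1-2^{-d-1}$. By the product rule and the monotonicity of $H_l$ on either side of $1/2$, the localized $\nu$ satisfies $\|\nu\|_\HH\le C\NN$. It also satisfies $\int|\nu|dx_{-l}\le H(x_l)$ almost everywhere.

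\emph{Approximation.} Multiply $\nu$ by a product of smooth cutoffs that vanish for $x_l\le\varepsilon$ and equal one for $x_l\ge2\varepsilon$. The derivatives of the cutoffs add at most $CH(\varepsilon)\1\{t<2\varepsilon\}$ to $H(t)$, and $\sqrt\varepsilon H(\varepsilon)\to0$. Mollifying then gives $\nu_k\in C_c^\infty$ with $\nu_k\to\nu$ in $L_1$ and $\limsup\|\nu_k\|_\HH\le\|\nu\|_\HH$. Under (b), we also obtain $\|\nu_k-\nu\|_\HH\to0$. Under (b) and \eqref{eq:21}, we obtain convergence in the norm on the right of \eqref{eq:bias} as well.

For fixed $n$, $B_n$ and $\Theta_n$ are continuous on $L_1$. The inequalities of Propositions \ref{prop:samp} and \ref{prop:var} thus extend to $\nu$ and $\nu-\nu_k$. By \eqref{eq:iso} and \eqref{eq:split},
\begin{equation}\label{eq:poisvar}
 \Var\Sigma_n\le Cn\NN^2.
\end{equation}

Now let $P$ be regular. Approximation gives $B_n(\nu,\nu)=o(n)$. By (a) and \eqref{eq:cons}, $\E\int\{v_n-yJ(u)\}^2dP\to0$. So $\|\delta(v_n-yJ)\|_2=o(\sqrt n)$ by \eqref{eq:iso}. Proposition \ref{prop:var} and the bound $|\phi_l|\le2H$, both applied to $\nu-\nu_k$, extend \eqref{eq:lin} to $\nu$, with $\E\Theta_n(\nu)$ in place of $\theta_n$. With $\psi_0=yJ(u)+\sum_{l\in S}\phi_l(u_l)$, we conclude that
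\begin{equation}\label{eq:poislin}
 \E\Bigl[\Sigma_n-\E\Sigma_n-\sum_{z\in\eta}\psi_0(z)+nP\psi_0\Bigr]^2=o(n).
\end{equation}
The function $\psi_0$ differs from \eqref{eq:psi} by a constant. Under \eqref{eq:21}, using \eqref{eq:bias} for $\nu-\nu_k$ and \eqref{eq:lin} for $\nu_k$ shows that $\E\Sigma_n=n\theta_n+o(\sqrt n)$.

\emph{Fixed sample size.} Points in $\mathcal O$ have $y=\psi_0=0$ and do not affect ranks inside the box. Hence the random variables in \eqref{eq:poisvar} and \eqref{eq:poislin} depend only on $\eta|_{\mathcal O^c}$. A sample of size $n$ is $\eta$ conditioned to have $n$ points. By Stirling's formula, this conditioning changes the law of $\eta|_{\mathcal O^c}$ by a density that is at most
\begin{equation}\label{eq:lr}
 \frac{\sup_k\Pr\{\eta(\mathcal O)=k\}}{\Pr\{\mathrm{Poisson}(n)=n\}}\le CP(\mathcal O)^{-1/2}\le C.
\end{equation}
Both second-moment bounds therefore hold for $nT_n$ centered at the constant $\E\Sigma_n$. Centering at the mean can only reduce them. This proves the upper bound and (iii), and shows that $n\E T_n=\E\Sigma_n+o(\sqrt n)$ for regular $P$.

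Finally, for cell averages, the argument for \eqref{eq:avg} gives $|\theta_n-\int J\nu|\le C\int_0^{1/n}H=o(n^{-1/2})$. Proposition \ref{prop:center} follows.
\end{proof}

\begin{proof}[Proof of the remaining assertions of Theorems \ref{thm:var} and \ref{thm:main}]
Clearly (iii) implies (i), and the upper bound implies tightness when $\NN<\infty$. For the converses, take $J=1$. Tightness of $n^{-1/2}\sum Y_i$ after some centering forces $\E Y^2<\infty$, by the classical converse of the central limit theorem.

\emph{Smooth weights.} Let $J=G\in C^\infty([0,1]^d)$. Uniformly in $i$,
\[
 G_n(\hat U_i)=G(U_i)+\sum_{l\in S}\partial_lG(U_i)(R_{il}/n-U_{il})+O_P(1/n).
\]
Hoeffding's projection of the resulting $V$-statistics shows that $\sqrt n(T_n-\int G\,d\nu)$ is asymptotically normal with variance
\[
 \sigma_S^2(G)=\Var\Bigl\{YG(U)+\sum_{l\in S}\phi_{l,G}(U_l)\Bigr\},\qquad
 \phi_{l,G}(t)=\int(\1\{t\le u_l\}-u_l)\,\partial_lG\,d\nu.
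\]
This uses only $\E Y^2<\infty$. Since $\phi_{l,G}$ has mean zero,
\begin{equation}\label{eq:phi}
 \|\phi_{l,G}\|_2\le\sigma_S(G)+\|YG(U)\|_2\qquad\text{for }S=\{l\}.
\end{equation}
Under \eqref{eq:nondeg}, the same holds for $S=\{1,\dots,d\}$, up to the factor $c^{-1/2}$. This is the only place where the proof of (i)$\Rightarrow$(ii) needs proper subsets $S$, so the last assertion of Theorem \ref{thm:main} will follow too. For $\alpha\in C_c^\infty(0,1)$, Fubini's theorem gives
\begin{equation}\label{eq:dual}
 \int\alpha(u_l)\,\partial_lG\,d\nu=\int_0^1\alpha'\phi_{l,G}\,dt.
\end{equation}

\emph{Bounding $\NN$.} Let $V$ be the supremum of $\sigma_S(G)$ over the sets $S$ considered and smooth $|G|\le1$. Let $T_n'$ be computed from an independent sample. The maps $J\mapsto\sqrt n(T_n-T_n')$ are continuous and linear from $C([0,1]^d)$ to the space of random variables with convergence in probability. Tightness for every $J$ makes them pointwise bounded, hence equicontinuous by the Banach--Steinhaus theorem. So $V<\infty$.

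By \eqref{eq:phi} and \eqref{eq:dual}, $|\int\partial_l(\alpha G)d\nu|\le(V+2\|Y\|_2)\|\alpha'\|_2\|G\|_\infty$. Thus $\partial_l\nu$ is a Radon measure, and
\[
 \int|\alpha(u_l)|\,d|\partial_l\nu|\le(V+2\|Y\|_2)\|\alpha'\|_2.
\]
In particular $H_l$ is finite on $(0,1)$. The inequality extends to compactly supported Lipschitz $\alpha$. Take $\alpha(t)=\int_0^tH_l\1_{(\varepsilon,1/2)}$ on $[0,\frac12]$, and let $\alpha$ decrease linearly to zero on $[\frac12,\frac34]$. The left side is at least $\int_\varepsilon^{1/2}H_l^2$, while $\|\alpha'\|_2^2\le3\int_\varepsilon^{1/2}H_l^2$. Let $\varepsilon\to0$ and treat $(\frac12,1)$ symmetrically. This gives $\NN\le C(V+\|Y\|_2)$.

The supremum in Theorem \ref{thm:var} is at least $V^2$, by Fatou's lemma. It is also at least $\E Y^2$: take $S=\emptyset$ and $J=\operatorname{sign}(u_1-t)$, with $t$ chosen so that $\E YJ(U)=0$. Theorem \ref{thm:var} is proved.

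\emph{Absolute continuity.} Assume (i). Suppose that $S=\{1,\dots,d\}$ or that (a) holds. We claim that
\begin{equation}\label{eq:vhs}
 \sigma_S(G_k)\to0\quad\text{whenever the $G_k$ are smooth, $|G_k|\le1$ and $\|G_k\|_1\to0$.}
\end{equation}
We use the category argument of the Vitali--Hahn--Saks theorem. In either case, $\E\exp\{-n(T_n-T_n')^2\}$ is a well-defined continuous function of $J$ on the complete metric space $\mathcal J=\{|J|\le1\}\subset L_1$. By (i), it converges pointwise to a strictly positive function. By Baire's theorem, this limit has a point of continuity $J_0$. At a smooth $G$ the limit equals $\{1+4\sigma_S^2(G)\}^{-1/2}$. So $\sigma_S^2(J_k)$ has one and the same finite limit for all smooth sequences $J_k\to J_0$ in $\mathcal J$.

Take such a sequence, and put $\rho_k=\{(kG_k^2+1)/(k+1)\}^{1/2}$ and $J_k'=(1-\rho_k)J_k$. Since $|G_k|\le\rho_k\le1$ and $\|\rho_k\|_1\to0$, the smooth functions $J_k'$ and $J_k'\pm G_k$ lie in $\mathcal J$ and tend to $J_0$. The parallelogram identity for $\sigma_S^2$ proves \eqref{eq:vhs}.

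Let $\Gamma\subset(0,1)^d$ be a compact null set. Choose smooth $0\le G_k\le1$, supported in a fixed compact subset of the open cube, with $G_k\to\1_\Gamma$ pointwise. Since $\sigma_S^2(G_k)\ge\E[\Var(Y\mid U)G_k^2(U)]$, \eqref{eq:vhs} with $S=\{1,\dots,d\}$ shows that $\Var(Y\mid U)=0$ almost surely on $\{U\in\Gamma\}$. Also $\E[Y\mid U]=0$ there, because $\nu$ has a density. Inner regularity gives (a).

Now \eqref{eq:vhs} is available for the set $S$ used in \eqref{eq:phi}, and $\|YG_k(U)\|_2\to0$. Hence $\|\phi_{l,G_k}\|_2\to0$. Apply \eqref{eq:dual} with $\alpha(u_l)=1$ on the supports of the $G_k$. It gives $\partial_l\nu(\Gamma)=-\lim_k\int\partial_lG_k\,d\nu=0$. Since $\Gamma$ was arbitrary, (b) follows.
\end{proof}

\subsection{Convergence of Bootstrap Statistics}

\begin{proof}[Proof of Theorem \ref{thm:boot}]
Give each point of $\eta$ an independent Poisson$(1)$ mark $\kappa$, with probabilities $\pi_\kappa$, and count the point $\kappa$ times in $N_l$. Let $M_l^\kappa$ be the compensated counting process of the points with mark $\kappa$. For an integrand $\phi(t,r)$, in which $r$ stands for $N_l(t-)$, now read
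\[
 \int\phi\,dN_l=\sum_{z\in\eta}\sum_{0\le i<\kappa}\phi(u_l,N_l(u_l-)+i),\qquad
 \int\phi\,dM_l=\sum_\kappa\sum_{0\le i<\kappa}\int\phi(t,N_l(t-)+i)\,dM_l^\kappa.
\]
The first integral still visits each rank exactly once. Summation by parts and the insertion bound are therefore unchanged.

The difference of the two integrals is $n\int(\tau\phi)(t,N_l(t-))\,dt$, where $\tau\phi(r)=\sum_{i\ge0}\Pr(\kappa>i)\phi(r+i)$. The generating function of $\tau$ is $(1-e^{s-1})/(1-s)$. It is entire, equals $1$ at $s=1$, and has no zero in $|s|\le2$. Hence $\tau^{-1}\phi(r)=\sum_{i\ge0}c_i\phi(r+i)$ with $|c_i|\le C2^{-i}$ and $\sum c_i=1$, and
\begin{equation}\label{eq:tau}
 n\int\phi(t,N_l(t-))\,dt=\int\tau^{-1}\phi\,dN_l-\int\tau^{-1}\phi\,dM_l.
\end{equation}
We repeat the sufficiency proof with \eqref{eq:tau} in place of $n\,dt=dN_l-dM_l$, and with counts recorded separately for each mark. The changes are as follows.

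\emph{Lemmas \ref{lem:one} and \ref{lem:two}.} Points with different marks are independent. So Lemma \ref{lem:one} applies to each $M_l^\kappa$, with $n\pi_\kappa$ in place of $n$, and the bounds can be summed since $\sum\kappa^2\pi_\kappa^{1/q}<\infty$. The hypothesis in (iii) is now required for each shift $i$. In the proof of Lemma \ref{lem:two}, a shift by $i<\kappa$ multiplies the bound on $A$ by at most $\kappa$. The strip $\mathcal D$ contributes at most $\sum_{z\in\eta\cap\mathcal D}\kappa^2+2nP(\mathcal D)$, whose $L_{12}$ norm is still at most $C\sqrt\mu$.

\emph{Formula \eqref{eq:cons}.} Holding times now have rate $n(1-e^{-1})$, which changes only the constant. Since \eqref{eq:cons} holds for every shift, it also holds for $\tau^{-1}J_n$.

\emph{Proposition \ref{prop:samp}.} Now $v_n(z)$ is $\kappa y$ times the average of $J_n(\F(u)+e/n)$ over $e\in\{0,\dots,\kappa-1\}^S$. Thus $D_{z'}v_n(z)$ is $\kappa y$ times an average of sums of at most $d\kappa'$ shifted differences $\Delta_lJ_n$, again with $u'_l<u_l$. As $\tau^{-1}$ commutes with $\Delta_l$, \eqref{eq:factor} holds with $\tau^{-1}J_n$ on the right. The bounds are uniform in the shifts, and acquire the integrable factor $(\kappa\kappa')^2$.

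\emph{Proposition \ref{prop:var}.} In $W_L$, apply $\tau^{-1}$ to $J_n$ in each ranked coordinate; the result is still uniformly bounded. Cell counts still have bounded moments. Adding a marked point amounts to $\kappa$ insertions, so the bounds acquire polynomial factors in the added marks, which are integrable. For $L=\{l\}$, use $v(z)=\sum_{i<\kappa}\Phi^z(u_l,\F_l(u_l-)+i/n)$. For $|L|\ge2$, each factor expanded back to $dx$ carries the bounded operator $\tau$.

\emph{Proposition \ref{prop:lin}.} On the right of \eqref{eq:exact}, replace $j$ by $\tilde j=\tau^{-1}j$ and $K$ by the primitive of $\tilde j$. This adds the term $n\int f(\tilde j-j)dt$. Since $n|\int_0^s(\tilde j-j)|\le C(1\wedge ns)$, this term is $O(1)$ for smooth $\nu$, and it is at most $C\int|f'(s)|\sqrt{ns}\,ds$. Both conclusions persist.

Consequently \eqref{eq:poislin} holds with $\sum_z\kappa\psi_0(z)$ as its linear term. The sample and its bootstrap multiplicities arise by conditioning both the number of points and the sum of the marks to equal $n$. This event has probability $\Pr\{\mathrm{Poisson}(n)=n\}^2\ge1/(Cn)$. In $\mathcal O$, the number of points and the sum of the marks take any prescribed pair of values with probability at most $C/n$. Indeed, given the points with $\kappa\ge2$, the pair determines the two independent Poisson counts of marks $0$ and $1$. The density corresponding to \eqref{eq:lr} is thus bounded.

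Summing over the partition of unity, we obtain constants $c_n^*$ such that
\[
 \E\Bigl[\sqrt n(T_n^*-c_n^*)-n^{-1/2}\sum_i\kappa_i\{\psi(Y_i,U_i)-P\psi\}\Bigr]^2\to0.
\]
Subtracting conditional means shows that $\sqrt n(T_n^*-\E^*T_n^*)$ differs from $n^{-1/2}\sum_i(\kappa_i-1)\psi(Y_i,U_i)$ by $o(1)$ in $L_2$. The claims follow from consistency of the bootstrap for the mean of square integrable vectors \cite{bf1981}, and of the sample covariance. Under \eqref{eq:21}, $c_n^*=\theta_n+o(n^{-1/2})$ as before, so we may subtract the expansion of $T_n$ instead.
\end{proof}

\appendix
\section*{Appendix}

\subsection*{A.1\quad Weights without Structure}

Let $X_i$ be standard normal with population ranks $U_i$, and let $m(x)=x$. Put $a_n=n^{-1/2}(\log n)^{-1/4}$ and $w_{i,n}=1-\1\{X_1>0\}\1\{U_i>1-a_n\}$. Only a fraction $O_P(a_n)=o_P(n^{-1/2})$ of the weights differ from one. The weighted empirical processes therefore have the same uniform limits as the unweighted ones, and the hypotheses of \cite[Propositions 3.5 and 5.2]{k2019} hold.

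On $\{X_1\le0\}$, $\sqrt nT_n$ is bounded in probability. On $\{X_1>0\}$, about $na_n$ observations of size at least $c\sqrt{\log n}$ are removed, so $\sqrt nT_n\to-\infty$ in probability. No constant centering makes the sequence tight.

\subsection*{A.2\quad Centering at the Population Value}

Let $d=1$, $S=\{1\}$ and $Y=g(U)$. Then $\E T_n-\int Jg=\int J(\mathcal B_ng-g)$, where $\mathcal B_ng(u)=\E g(U_{(\lceil nu\rceil)})$. The functions $g$ that give regular laws form a Banach space under the norm $\NN$. Suppose that this bias were $O(n^{-1/2})$ for all such $g$ and all bounded $J$. Two applications of the uniform boundedness principle would give $\sqrt n\|\mathcal B_ng-g\|_1\le C\NN$ for all $n$.

By approximation at fixed $n$, the same inequality would hold for $g_k=\sum_{j=2}^k2^{j/2}\1_{(0,2^{-j})}$, for which $\NN=O(\sqrt k)$. However, $\mathcal B_n\1_{(0,t)}(u)=\Pr\{\mathrm{Bin}(n,t)\ge nu\}$. The errors at the different jumps have asymptotically disjoint supports, so
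\[
 \lim_n\sqrt n\,\|\mathcal B_ng_k-g_k\|_1=\sum_{j=2}^k\{2(1-2^{-j})/\pi\}^{1/2}.
\]
This grows linearly in $k$, a contradiction. Hence $\sqrt n$ times the bias is unbounded for some regular law and some bounded $J$.

\end{document}
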